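\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\MinVol}{MinVol}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Surgery, loop spaces, and minimal volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a surgery theorem for the minimal volume. A closed manifold of odd dimension $n\geq 9$ has zero minimal volume if it arises from a manifold with a free circle action by any number of surgeries of codimension greater than $\log_2n+4$. We also show that the minimal volume vanishes for all stably parallelizable manifolds of these dimensions whose connectivity exceeds $\log_2n+3$. For such manifolds this answers a question of Paternain and Petean~\cite{PP,PP2}.
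\end{abstract}

\maketitle

\section{Introduction}

The minimal volume $\MinVol(M)$ of a closed manifold, defined by Gromov~\cite{gromov}, is the infimum of the volumes of metrics with sectional curvatures in $[-1,1]$. Its classical lower bounds come from real characteristic numbers and from the fundamental group, and so they say nothing about simply connected manifolds of odd dimension. Paternain and Petean~\cite{PP,PP2} suggested that all such manifolds may have zero minimal volume, and proved this for spin five-manifolds, among others.

The corresponding statement for scalar curvature is a theorem of Petean~\cite{P}. It depends on the freedom to perform arbitrary surgeries of codimension at least three. For sectional curvature bounds much less is available. Collapsing comes from local torus actions~\cite{CG}, and in odd dimensions these survive connected sums, by work of Soma~\cite{So} and Gromov~\cite{gromov}, and certain surgeries along spheres transverse to the orbits~\cite{PP}; see also~\cite{To}. However, a sphere given by a handle decomposition need not be in any such position, and each surgery makes the actions more complicated for the next one.

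One of our steps resembles a construction of Kotschick~\cite{K}. He collapses certain four-manifolds by taking a circle action with fixed points, cutting these out, and gluing in pieces with a free action along a null-bordism of the fixed set. This changes the manifold, and by Seiberg--Witten theory he shows that the collapse need not survive even a change of smooth structure. We apply a similar operation to fixed sets of codimension two. In high odd dimensions its effect can be controlled up to diffeomorphism, and we obtain
$$
\MinVol(M)=0
$$
whenever $M$ has odd dimension $n\geq 9$ and is obtained from a manifold with a free circle action by surgeries of codimension greater than $\log_2n+4$. Nothing is assumed about the number of surgeries, the position of the spheres, or the fundamental group.

Section~\ref{s:graph} introduces a class of manifolds that are assembled from circle bundles. In Section~\ref{s:middle} we show that they can still be collapsed after an arbitrary surgery in the middle dimension. In Section~\ref{s:bordism} we use the codimension-two operation to carry out all the lower surgeries at once, which reduces the problem to one about bordism. We solve that problem in Section~\ref{s:loops} by studying the translation action of a torus $T$ on spaces of maps defined on $T$. The logarithm appears because a subgroup of $T$ of order less than $2^{\dim T}$ lies in a proper subtorus.

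The applications are in Section~\ref{s:appl}. Besides the surgery theorem, we prove that a $k$-connected manifold of odd dimension $n\geq 9$, with $k>\log_2n+3$, has zero minimal volume if it is stably parallelizable. For an arbitrary tangent bundle the same holds for the connected sum of a number of copies that depends only on $n$. We do not settle the question of Paternain and Petean for all simply connected manifolds.

\section{Circle actions and graph manifolds}\label{s:graph}

All manifolds and actions are smooth. A map is $c$-connected if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$.

\subsection{Polarized structures}
We need only the following special case of the polarized F-structures of Cheeger and Gromov.

\begin{defn}
A polarized T-structure on a closed manifold is a finite cover by open sets with free circle actions, such that the intersection of any two sets is invariant under both actions, the two actions commute there, and on every multiple intersection the span of the generating vector fields has locally constant dimension.
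\end{defn}

A closed manifold with such a structure has zero minimal volume, by Theorem~3.1 of~\cite{CG}; see also Appendix~2 of~\cite{gromov}.

\subsection{Graph manifolds}
Let $\phi_1,\dots,\phi_s$ be functions on a closed manifold $N$, at least one of which is positive at each point. Set
$$
N_i=\{\phi_i\geq 0,\ \phi_j\leq 0 \textrm{ for } j<i\}\ ,\qquad N_I=\bigcap_{i\in I}N_i\ ,\qquad I(x)=\{i \ \vert\ x\in N_i\}\ .
$$
The largest element of $I(x)$ is the first index with $\phi_i(x)>0$. The functions corresponding to the other elements vanish at $x$, and we call them the walls at $x$. Near $x$ all the $N_I$ are defined by conditions on these walls, and $I(y)\subset I(x)$.

\begin{defn}
We call $N$ a graph manifold if it is equipped with such functions, and with a circle action, generated by $X_i$, on a neighbourhood of each $N_i$, so that
\begin{itemize}
\item the walls at each point $x$ have independent differentials,
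\item near $x$ the $X_i$ with $i\in I(x)$ commute and annihilate the walls at $x$, and
\item the resulting action of the torus $T^I$ on $N_I$ is free for every $I$.
\end{itemize}
The rank of $N$ is the largest $\vert I\vert$ for which $N_I\neq\emptyset$. The orbit of $x$ is $T^{I(x)}x$.
\end{defn}

We allow $N$ to be disconnected or empty. Each $N_I$ is a compact submanifold with corners of codimension $\vert I\vert-1$, whose boundary is the union of the $N_J$ with $J\supsetneq I$. For small $\delta>0$ the sets
\begin{equation}\label{e:U}
U_i(\delta)=\{\phi_i>-\delta,\ \phi_j<\delta \textrm{ for } j<i\}
\end{equation}
form a polarized T-structure.

A function is invariant if it is annihilated by $X_i$ near $N_i$, for every $i$. A vector field is adapted if near each $x$ it commutes with the $X_i$, $i\in I(x)$, and annihilates the walls at $x$. Adapted vector fields can be patched by invariant partitions of unity, which one gets from $T^{I(x)}$-invariant bump functions around the orbits.

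An invariant map $h\colon N\to\R^c$ is regular if at each of its zeros the differentials of its components and of the walls are independent. Then $h^{-1}(0)$ is a graph manifold. Moreover, the coordinate fields of $\R^c$ have adapted lifts near $h^{-1}(0)$. Flowing along their linear combinations identifies a neighbourhood of $h^{-1}(0)$ with $h^{-1}(0)\times D^c$ in such a way that the actions and the walls come from the first factor. We call this a product neighbourhood.

\subsection{Invariant hypersurfaces}
Graph manifolds have invariant hypersurfaces with a Lefschetz property.

\begin{lem}\label{l:half}
On a graph manifold $N$ of dimension $d$ there is a regular invariant function $h$ such that the inclusions of $L=h^{-1}(0)$ into $N^{\pm}=\{\pm h\geq 0\}$ are $(\lfloor d/2\rfloor-1)$-connected.
\end{lem}

\begin{proof}
We define $h$ near $N_I$ by downward induction on $\vert I\vert$. The quotient $B=N_I/T^I$ has dimension $e=d+1-2\vert I\vert$, and $h$ is already defined near its boundary. After rounding corners, $B$ is a cobordism between the two parts $\{h\leq 0\}$ and $\{h\geq 0\}$ of $\partial B$. Choose a handle decomposition of this cobordism, ordered by index. Extend $h$ so that its zero set is the level separating the handles of index less than $\lfloor (e+1)/2\rfloor$ from the others, and then extend it $T^I$-invariantly to a neighbourhood of $N_I$.

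Both halves of $B$ are obtained from this level by attaching cells of dimension at least $\lfloor (e+1)/2\rfloor$. Passing to the torus bundle, the pairs $(N_I\cap N^\pm,N_I\cap L)$ are $(\lfloor d/2\rfloor-\vert I\vert)$-connected. Now $N^\pm$ and $L$ are the homotopy colimits of their intersections with the $N_I$. Thus $N^\pm$ is built from $L$ by attaching the products of these pairs with $(\Delta^{\vert I\vert-1},\partial\Delta^{\vert I\vert-1})$, and every such product is $(\lfloor d/2\rfloor-1)$-connected.
\end{proof}

\subsection{Degeneracy loci}
Our graph manifolds arise by plumbing, as do the links of isolated complex singularities.

\begin{lem}\label{l:link}
Let $W$ be a compact manifold of dimension $2q+2$, and let $H_1,\dots,H_a$ be closed cooriented submanifolds of codimension two in its interior, in general position. Let $\eta$ be a complex vector bundle over $W$, trivialized over $\partial W$. Then the trivialization extends over a compact domain $W'\subset W\setminus\bigcup H_i$ with $\partial W'=\partial W\sqcup N$, where $N$ is a graph manifold of rank at most
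\begin{equation}\label{e:rank}
\max\{a'+b\ \vert\ 0\leq a'\leq a,\ a'+b^2\leq q+1\}\ .
\end{equation}
\end{lem}

\begin{proof}
Extend the trivialization to a homomorphism $\sigma\colon\C^l\to\eta$ which is transverse to the stratification by rank, both on $W$ and on all intersections of the $H_i$. The matrices of corank $b$ have complex codimension $b^2$. Hence, if $\sigma$ has corank $b$ at a point lying on $a'$ of the $H_i$, then $a'+b^2\leq q+1$.

In the space of $l\times l$ matrices blow up the origin, and then successively the proper transforms of the loci of rank at most $1,2,\dots$. By the theory of complete collineations~\cite{V} the result is smooth, and the complement of $GL_l(\C)$ in it consists of $l$ smooth divisors with normal crossings, the $j$th of which lies over the matrices of corank at least $j$. The strata of this configuration are orbits of $GL_l(\C)\times GL_l(\C)$, and so each of them submerses onto the matrices of some fixed rank. Perform this construction in the fibres of $\operatorname{Hom}(\C^l,\eta)$ and pull it back by $\sigma$. By transversality we obtain a compact manifold $\tilde W$, in which the preimages of the divisors and of the $H_i$ are cooriented submanifolds $\tilde H_j$ of codimension two in general position. The number of these through any point is bounded by~(\ref{e:rank}). Their complement is the part of $W\setminus\bigcup H_i$ where $\sigma$ is invertible.

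Choose compatible tubular neighbourhoods $\{\rho_j<1\}$ of the $\tilde H_j$, with $\rho_j$ the squared radius, extended by values $\geq 1$ elsewhere. Compatibility means that their intersections are polydisc bundles over the corresponding intersections of the $\tilde H_j$, on which the fibre rotations act as the standard torus; it is achieved as usual by starting with the deepest intersections. Let $\psi$ be a smooth function with $\psi(0)=1$, with $\psi'<0$ on $[0,\frac12)$, and with $\psi=0$ on $[\frac12,\infty)$. Put
$$
W'=\Big\{\sum\psi(\rho_j)\leq\tfrac12\Big\}\ ,\qquad N=\Big\{\sum\psi(\rho_j)=\tfrac12\Big\}\ .
$$
The rotations preserve $N$. On $N$ all the $\rho_j$ are positive, and at each point one of them is less than $\frac12$. For generic $c_j\in(\frac12,1)$, the rotations and the functions $\phi_j=c_j-\rho_j$ therefore make $N$ a graph manifold.
\end{proof}

\section{Surgery in the middle dimension}\label{s:middle}

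In this section we perform one round of surgeries along spheres in arbitrary position.

\begin{thm}\label{t:middle}
Let $N$ be a graph manifold of dimension $2q+1$ and rank at most $q-1$. Every manifold obtained from $N$ by surgery on disjoint framed $q$-spheres has a polarized T-structure.
\end{thm}

\begin{proof}
Let $S$ be the union of the spheres, and write the framed neighbourhood as $S\times\C\times\R^{q-1}$. We shall add the rotation of $\C$ to the given actions, and then discard all other actions near a parallel copy of $S$.

\smallskip
{\it Step 1: After an isotopy, $S\times\C$ has no non-zero tangent vectors in common with the orbits.}
First make $S$ transverse to the $N_I$, so that $S\cap N_I$ has dimension $q+1-\vert I\vert$. Choose vectors $v_i\in\R^{q-1}$, any $q-1$ or fewer of which are independent, and regard them as vector fields along $S$. Near $S\cap N_i$ choose a generic homotopy $X_i^t$ of sections of $TN\vert_S$ from $v_i$ to $X_i$. Among $r$-tuples in $\R^{2q+1}$ the dependent ones have codimension $2q+2-r$. For $r=\vert I\vert$ this exceeds the dimension of $(S\cap N_I)\times[0,1]$, and so the $X_i^t(x)$ with $i\in I(x)$ are always independent.

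Using a partition of unity we can thus find endomorphisms $A_t$ of $TN\vert_S$ with $\frac{d}{dt}X_i^t=A_tX_i^t$ on $S\cap N_i$. They integrate to automorphisms $\Phi_t$ with $\Phi_0=\mathrm{id}$ and $\Phi_1v_i=X_i$ on $S\cap N_i$. These deform the tangent planes of $S\times\C$ into the set of $(q+2)$-planes meeting the tangent spaces of the orbits only in zero. That set is open in the Grassmann bundle, since $I(y)\subset I(x)$ for $y$ near $x$.

Gromov's theorem on directed embeddings, Theorem~4.5.1 of~\cite{EM}, says that an embedding of an open manifold is isotopic to one with tangent planes in a given open set, provided its tangential map is homotopic, over the embedding, to a map into that set. We apply this to $S\times\C$, and carry the framing along.

\smallskip
{\it Step 2: General position.}
A small perturbation makes $S$ transverse to the $N_I$ again. For $I\subset J$, the pairs $(x,tx)$ with $I(x)=J$ and $1\neq t\in T^I$ form a submanifold of $N\times N$ of codimension $2q+\vert J\vert-\vert I\vert$. Generically $S\times S$ meets it only for $I=J$, and then transversely, in isolated points. A limit of such pairs is again such a pair, as Step~1 and the freeness of the actions exclude limits on the diagonal. Hence there are finitely many of them. The triples of points on a common orbit of dimension $r$ have codimension $4q+1-r>3q$, and can be avoided. Thus each orbit meets $S$ at most once, except for finitely many double orbits, which meet it twice.

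\smallskip
{\it Step 3: A normal rotation.}
By Step~1, near each $x\in S$ the coordinate on $\C$ extends from $S\times\C$ to a function annihilated by the $X_i$ with $i\in I(x)$. In the same way bump functions on $S$ extend to invariant functions near $S$. Patching gives an invariant function $z$ near $S$, which vanishes on $S$ and whose differential is the identity on $\C$. It is regular because $S$ is transverse to the $N_I$.

Consider a double orbit of dimension $r$, and let $m=q+1-r\geq 2$. In the local quotient by $T^r$, each of the two sheets of $S$ is cut out by $m$ functions, of which the first two can be taken to be $z$. By the transversality in Step~2, these $2m$ functions and the walls are coordinates on the quotient. So a neighbourhood of the orbit has coordinates
$$
(\theta,u,u',\phi)\in T^r\times\R^m\times\R^m\times\R^{r-1}\ ,
$$
in which the sheets are $\{u=0,\ \theta=\alpha(u',\phi)\}$ and $\{u'=0,\ \theta=\beta(u,\phi)\}$. Subtracting $\alpha(u',\phi)+\beta(u,\phi)-\beta(0,\phi)$ from $\theta$, they become
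\begin{equation}\label{e:model}
\{u=0,\ \theta=0\}\qquad\textrm{and}\qquad\{u'=0,\ \theta=\tau(\phi)\}\ .
\end{equation}
Here $z=u_1+iu_2$ near the first sheet, and $z=u_1'+iu_2'$ near the second.

Choose a tubular neighbourhood of $S$ in $z^{-1}(0)$, with fibre coordinate $w\in\R^{q-1}$, and extend it to a product neighbourhood as in Section~\ref{s:graph}. Near the double orbits we use the coordinate vector fields for this, and we take
$$
w=(\theta,u_3,\dots,u_m)\qquad\textrm{and}\qquad w=(\theta-\tau(\phi),u_3',\dots,u_m')
$$
respectively, up to the sign of one component. As $w$ is prescribed only near finitely many points, the framing $(z,w)$ can be chosen homotopic to the given one. The generator $Y$ of the rotation of $z$ is adapted. By~(\ref{e:model}), near a double orbit the rotations of $(u_1,u_2)$ and of $(u_1',u_2')$ commute, and each preserves $\vert z\vert$ and $\vert w\vert$ for both sheets.

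\smallskip
{\it Step 4: Discarding the old actions.}
Cover $S$ by finitely many open sets $S_a$, so that each point of $S$ on a double orbit lies in the closure of only one of them, and no closure contains two such points. Let $G=\{0<\vert z\vert<\epsilon,\ \vert w\vert<\epsilon\}$, and let $G_a$ be the part of $G$ over $S_a$. With the notation~(\ref{e:U}), call $T^Jx$ the thick orbit of $x$, where $J=\{i\ \vert\ x\in U_i(2\delta)\}$. The thick orbits partition $N$. By Step~2 and compactness, the following holds for small $\delta$ and $\epsilon$. If $x$ and $tx$ are points of $G$ on the same thick orbit, then either $t$ is close to $1$, or they are close to the two different points of $S$ on a double orbit.

Let $V_a$ be the open set formed by the thick orbits through $G_a$. The second alternative does not occur within $G_a$, and $Y$ is adapted. Therefore $Y_a(tx)=t_*Y(x)$ defines a vector field on $V_a$. It generates a circle action which commutes with the old actions and preserves the sets $V_a\cap U_i(\delta)$. Likewise $z$ extends from $G_a$ to a nowhere zero function on $V_a$, constant on thick orbits. This shows that the new action is free, and that $Y_a$ is independent of the $X_i$.

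According to the two alternatives, $V_a\cap V_b$ is the disjoint union of two open sets. On the first $Y_a=Y_b$. On the second $Y_a$ and $Y_b$ are the two rotations from Step~3, which commute and, together with the $X_i$, are independent. Both sets are invariant under both actions. So we may add the $V_a$ to the polarized T-structure formed by the $U_i(\delta)$.

Let $K=\{\epsilon/4\leq\vert z\vert\leq 3\epsilon/4,\ \vert w\vert\leq\epsilon/2\}$, and let $K'$ be a smaller set of the same form in its interior. Define
$$
\hat K=\bigcup_J T^J\Big(K\cap\bigcap_{j\in J}\overline{U_j(\delta)}\Big)\ .
$$
This is a compact subset of $\bigcup V_a$ containing $K$, and it is preserved by every action on its domain $U_i(\delta)$ or $V_a$. By Step~3, $K$ and $K'$ are preserved by the $Y_a$. Hence the sets
$$
U_i(\delta)\setminus\hat K\ ,\qquad V_a\setminus K'\ ,\qquad \operatorname{int}K\ ,
$$
with the generators $X_i$, $Y_a$ and $Y$, form a polarized T-structure. Only the last set meets $K'$.

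\smallskip
{\it Step 5: The surgery.}
Each component of $K'$ contains a copy of $S^q\times S^1\times D^q$, on which $Y$ rotates the circle. Up to framed isotopy the surgery sphere is $S^q\times\{(1,0)\}$. The surgery replaces this piece by
$$
R=\big(S^q\times (S^1\times D^q\setminus\operatorname{int}D^{q+1})\big)\cup\big(D^{q+1}\times S^q\big)\ .
$$
The group $O(q+1)\times O(q)$ acts on $R$, commuting with $Y$ near the boundary. Within $R$ we keep $Y$ only on an invariant collar.

If $q$ is odd, we use the Hopf circle in $O(q+1)$. It acts freely away from $\{0\}\times S^q$. On the interior of $D^{q+1}\times S^q$ we use the Hopf action on the second factor.

If $q$ is even, we use the Hopf circle in $O(q)$. It acts freely away from its fixed set, which is the standard sphere $(S^q\times D^1)\cup(D^{q+1}\times S^0)=S^{q+1}$. This has an equivariant neighbourhood $S^{q+1}\times D^q$, on which we use the Hopf action on the first factor.

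In both cases the actions commute and are independent on the overlaps.
\end{proof}

\begin{rem}
The local model in Step~5 is of the same kind as the ones used for connected sums and transverse surgeries in~\cite{So,gromov,PP}. The purpose of the other steps is to make it available for every framed link.
\end{rem}

\section{Bordism and fixed points}\label{s:bordism}

Let $\xi$ be a stable vector bundle over a space $B$. A normal map $f\colon M\to B$ is a map together with an isomorphism between $f^*\xi$ and the stable normal bundle $\nu_M$. The bordism groups of normal maps are $\Omega_n(B;\xi)=\pi_n(B^\xi)$, where $B^\xi$ is the Thom spectrum. Suppose that $B$ is a connected complex with finite skeleta. Then a normal map from a compact manifold of dimension at least $2j$ can be made $j$-connected by surgeries in the interior, see Theorem~1.2 of~\cite{W}.

The following statement is modelled on the bordism theorems of Gromov--Lawson~\cite{GL} and Kreck~\cite{Kr}.

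\begin{thm}\label{t:bordism}
Let $B$ be a connected complex with finite skeleta, and let $M\to B$ be a $q$-connected normal map from a closed manifold of dimension $2q+1\geq 7$. If its class in $\Omega_{2q+1}(B;\xi)$ is represented by a graph manifold of rank at most $q-2$, then $M$ has a polarized T-structure.
\end{thm}

\begin{proof}
Let $N$ be the graph manifold. Applying Lemma~\ref{l:half} twice gives decompositions
$$
N=N^-\cup_LN^+\ ,\qquad L=L^-\cup_AL^+\ .
$$
The inclusions of $A$ into $L^\pm$ are $(q-1)$-connected, and hence so are its inclusions into $L$ and into $N^\pm$. Choose a product neighbourhood $A\times D^2\subset N$, and let $C$ be the closure of its complement. Up to homotopy, $C$ consists of $N^-$ and $N^+$ glued along $L^-\sqcup L^+$, and $\partial C=A\times S^1$ consists of two copies of $A$ glued along $A\sqcup A$. Thus $(C,\partial C)$ is $(q-1)$-connected.

The rotation of $D^2$ commutes with the actions of $N$, but it fixes $A$. As in~\cite{K}, we remove the fixed set using a null-bordism, and replace $A\times D^2$ by $L^-\times S^1$. The trace of this operation is $(N\times[0,1])\cup(L^-\times D^2)$. By pushing the interior of $L^-$ upwards it embeds in $N\times\R$ with codimension zero, and so it is a normal bordism over $B$.

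Let $\lambda$ be the universal line bundle over $\C P^\infty$. The normal map on $L^-\times D^2$ gives a normal map from $L^-$ to $(B\times\C P^\infty,\xi\oplus\lambda)$ with constant second component. Surgeries in the interior turn this into a $q$-connected map $V\to B\times\C P^\infty$, where $V$ has dimension $2q$ and $\partial V=A$. Let $P\to V$ be the circle bundle of $\lambda$. Then $P\to B\times S^\infty\simeq B$ is $q$-connected. Over the trace of the surgeries, the disc bundle of $\lambda$ has stable normal bundle pulled back from $\xi$. Its circle bundle is therefore a normal bordism from $L^-\times S^1$ to $P$, relative to the boundary. We conclude that
$$
N'=C\cup_{A\times S^1}P
$$
is bordant to $M$ over $B$.

The manifold $N'$ is a graph manifold of rank at most $q-1$. Indeed, we take $P$, with its free circle action, as a new first piece, and a collar coordinate as the new wall. Furthermore, since $(N',P)$ is $(q-1)$-connected and $P\to B$ is $q$-connected, the map $N'\to B$ is $q$-connected.

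Let $W$ be a normal bordism from $N'$ to $M$. We may assume that $W\to B$ is $(q+1)$-connected, so that $(W,N')$ and $(W,M)$ are $q$-connected. Trading handles as in the proof of the $s$-cobordism theorem, we build $W$ on $N'$ from handles of index $q+1$ and $q+2$ only. With coefficients in $\bZ[\pi_1W]$, duality gives $H^{q+2}(W,N')\cong H_q(W,M)=0$. Hence the differential $\partial\colon C_{q+2}\to C_{q+1}$ of the handle complex has a left inverse.

By connected sums of $W$ with copies of $S^{q+1}\times S^{q+1}$ we add to $C_{q+1}$ a free summand containing a copy of $C_{q+2}$. Handle slides now realize the elementary transformations
$$
(\partial,0)\ \longmapsto\ (\partial,\mathrm{id})\ \longmapsto\ (0,\mathrm{id})\ ,
$$
and by the Whitney trick all handles of index $q+2$ cancel. Thus $M$ is obtained from $N'$ by surgery on disjoint framed $q$-spheres, and Theorem~\ref{t:middle} applies.
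\end{proof}

\section{Loop spaces}\label{s:loops}

In Theorem~\ref{t:bordism} the space $B$ has to agree with $M$ up to the middle dimension. We now show that agreement in a logarithmic range is enough. We also pass to the complex bordism groups
$$
\Omega^U_n(Z;\xi)=\pi_n(MU\wedge Z^\xi)\ .
$$
Their cycles are maps $f\colon M\to Z$ with a stable isomorphism $\nu_M\cong f^*\xi\oplus\eta$, where $\eta$ is a complex vector bundle. A normal map is such a cycle, with $\eta$ trivialized.

\begin{thm}\label{t:main}
Let $n\geq 9$ be odd, and let $c>\log_2n+3$ be an integer. Let $Z$ be a connected complex with finite skeleta, and let $f\colon M\to Z$ be a $c$-connected normal map from a closed $n$-manifold. Suppose that $f$ has the same class in $\Omega^U_n(Z;\xi)$ as a normal map $g\colon M_0\to Z$, where $M_0$ is a closed manifold, possibly empty, with a free circle action. Then $M$ has a polarized T-structure, and $\MinVol(M)=0$.
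\end{thm}

The proof uses the following result of Arone~\cite{A}, see also Section~1 of~\cite{AK}. Let $T$ be a torus. For a space $F$, write $\bar F$ for the fibre of $\Sigma^\infty F_+\to S^0$. The Goodwillie tower $\cdots\to P_1(F)\to P_0(F)=S^0$ of $\Sigma^\infty\Map(T,F)_+$ converges if $F$ is $(\dim T)$-connected. The fibre of $P_j(F)\to P_{j-1}(F)$ is
\begin{equation}\label{e:layer}
\Map(T^j/\Delta,\bar F^{\wedge j})_{h\Sigma_j}\ ,
\end{equation}
where $\Delta$ is the fat diagonal, and the subscript denotes homotopy orbits. These constructions commute with the translations of $T$. They are natural for unbased maps of $F$, by Sections~1 and~4 of~\cite{Go3}, and so they can be applied to the fibres of a fibration.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $n=2q+1$. Suppose first that $c\geq q$. Apply Lemma~\ref{l:link}, with $a=0$, to a complex bordism between $M$ and $M_0$. It shows that $f$ is normally bordant to the union of $M_0$ and a graph manifold of rank at most $\lfloor\sqrt{q+1}\rfloor\leq q-2$. Thus Theorem~\ref{t:bordism} applies with $B=Z$.

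From now on let $c\leq q-1$, and let $T$ be a torus of dimension $c-4$. The assumption on $c$ gives
\begin{equation}\label{e:log}
2^{\dim T}>q\ .
\end{equation}

\smallskip
{\it Step 1: A space with an action of $T$.}
Let $Q=M_0/S^1$, and form $\hat Z$ by attaching the disc bundle of $M_0\to Q$ to $Z$ along $g$. The stable normal bundle of this disc bundle extends $\xi$ to $\hat Z$. We pull $\xi$ back to all spaces over $\hat Z$, and drop it from the notation. By assumption $[M]$ vanishes in $\Omega_n^U(\hat Z)$.

Replace $f$ by a fibration $E\to Z$ with $E\simeq M$. Its fibres are $(c-1)$-connected. Let $E_Q\to Q$ be the fibration whose fibre over an orbit $O\subset M_0$ is the space of lifts of $g\vert_O$ to $E$. These fibres are $(c-2)$-connected. Let $E_0$ be the pullback of $E_Q$ to $M_0$. Evaluation of lifts gives a diagram of fibrations
$$
E\longleftarrow E_0\longrightarrow E_Q\qquad\textrm{over}\qquad Z\longleftarrow M_0\longrightarrow Q\ .
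$$
For each of them, let $\cL$ denote the space of maps from $T$ into the fibres. Let $\hat\cL$ be the homotopy pushout of $\cL E\leftarrow\cL E_0\to\cL E_Q$. It is the union of $\cL E$ and an oriented two-disc bundle over $\cL E_Q$. The torus acts on $\hat\cL$ by translation, and the constant maps and the projection give
$$
M\times BT\longrightarrow\hat\cL_{hT}\longrightarrow\hat Z\times BT\ .
$$

\smallskip
{\it Step 2: The class of $M\times\{pt\}$ vanishes in $\Omega^U_n(\hat\cL_{hT})$.}
Let $\mathcal K$ be the fibre of $MU\wedge\hat\cL^\xi\to MU\wedge\hat Z^\xi$. Define $\mathcal P$ in the same way, but with $P_q(F)$ in place of $\Sigma^\infty\Map(T,F)_+$ for every fibre $F$ of the three fibrations. There is an equivariant map $\mathcal K\to\mathcal P$. Each $F$ is $(c-2)$-connected and $T^j$ has dimension $j(c-4)$, so the homotopy groups of~(\ref{e:layer}) vanish below degree $3j$. By convergence, and because homotopy colimits preserve connectivity, the fibre of $\mathcal K_{hT}\to\mathcal P_{hT}$ has no homotopy below degree $3(q+1)>n$. Thus
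\begin{equation}\label{e:inj}
\pi_n(\mathcal K_{hT})\longrightarrow\pi_n(\mathcal P_{hT})\qquad\textrm{is injective.}
\end{equation}

The ring $MU^*(BT)$ acts on $\pi_*(\mathcal K_{hT})$ and $\pi_*(\mathcal P_{hT})$ by cap products. For $1\leq j\leq q$, the space $T^j/\Delta$ is built from the base point and finitely many equivariant cells of type $(T\times\Sigma_j)/H$. Here $H$ fixes a $j$-tuple of distinct points. Its image $\Gamma$ in $T$ permutes these points freely, and so $\vert\Gamma\vert\leq q$. By~(\ref{e:log}), $\Gamma$ is generated by fewer than $\dim T$ elements. The theorem on elementary divisors then gives a primitive character $\chi$ of $T$ which is trivial on $\Gamma$. The Euler class of $\chi$ restricts to zero in $MU^2(BH)$.

The orbit $(T\times\Sigma_j)/H$ is equivariantly parallelizable, and is therefore self-dual up to suspension. After taking homotopy orbits under $T$, the contribution of such a cell to~(\ref{e:layer}) is thus a homotopy orbit spectrum for $H$, on which $MU^*(BT)$ acts through $MU^*(BH)$. The cells do not depend on $F$. Hence $\mathcal P_{hT}$ has a finite filtration, and the homotopy of each quotient is annihilated by the Euler class of a primitive character. The product $e$ of all these classes annihilates $\pi_*(\mathcal P_{hT})$.

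The image of $e$ in the polynomial ring $H^*(BT;\bZ)$ is a product of primitive linear forms. By Gauss's lemma its coefficients are coprime, and so it takes the value $1$ on some integral homology class. As $MU_*(BT)\to H_*(BT;\bZ)$ is onto, there is a class $b\in MU_*(BT)$ with $e\cap b=[pt]$.

A null-bordism of $M$ over $\hat Z$ defines $\omega\in\Omega^U_{n+1}(\hat Z,M)$. Using the constant maps, $\omega\times b$ gives an element of
$$
\Omega^U_{*+1}(\hat Z\times BT,\hat\cL_{hT})=\pi_*(\mathcal K_{hT})\ .
$$
Now $\omega\times[pt]=e\cap(\omega\times b)$ maps to zero in $\pi_n(\mathcal P_{hT})$. By~(\ref{e:inj}) it is zero, and so is its boundary $[M\times\{pt\}]$.

\smallskip
{\it Step 3: Conclusion.}
Let $W\to\hat\cL_{hT}$ be a null-bordism of $M\times\{pt\}$, with $\nu_W\cong\xi\oplus\eta$. Make it transverse to the zero section of the disc bundle, and call the preimage $H_0$. The principal $T$-bundle over $W$ amounts to $c-4$ line bundles, trivialized over $M$. Extend these trivializations to generic sections, with zero sets $H_1,\dots,H_{c-4}$.

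Away from $H_1,\dots,H_{c-4}$ the sections lift the map from $W$ to $\hat\cL$. If we also remove $H_0$, the lift can be pushed radially into $\cL E$. Evaluating at $1\in T$ we obtain a map
$$
W\setminus\bigcup H_i\longrightarrow E\simeq M\ ,
$$
which respects $\xi$ and extends the identity of $M$. By Lemma~\ref{l:link}, with $a=c-3\leq q-4$, the class of the identity in $\Omega_n(M;\nu_M)$ is represented by a graph manifold. Its rank is at most $q-2$, because in~(\ref{e:rank}) either $b\leq 2$, or else $a'+b\leq q+1-b(b-1)\leq q-5$. Theorem~\ref{t:bordism}, with $B=M$, completes the proof.
\end{proof}

\begin{rem}
Step~2 is an integral substitute for a consequence of Goodwillie's work~\cite{Go1}: the reduced rational homology of a simply connected space dies in the $S^1$-equivariant homology of its free loop space. The use of Euler classes to exploit the absence of fixed points goes back to Conner and Floyd~\cite{CF}. With a single circle the characters $\chi$ could not be chosen primitive, and the argument would only reach a multiple of $[M]$.
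\end{rem}

\section{Minimal volumes and surgery}\label{s:appl}

Throughout this section $n\geq 9$ is odd. A surgery of codimension $s$ replaces $S^{n-s}\times D^s$ by $D^{n-s+1}\times S^{s-1}$.

\begin{cor}\label{c:surgery}
Let $M$ be obtained from a closed $n$-manifold with a free circle action by a finite sequence of surgeries of codimension greater than $\log_2n+4$. Then $\MinVol(M)=0$.

The same holds for the boundary of every compact $(n+1)$-manifold built from handles of index less than $n-\log_2n-3$.
\end{cor}

\begin{proof}
Let $Z$ be the trace of the surgeries, or the handlebody, with $\xi=\nu_Z$. In both cases $Z$ is built on $M$ from dual handles of index greater than $\log_2n+4$. Apply Theorem~\ref{t:main} to each component of $Z$.
\end{proof}

Next we turn to the question of Paternain and Petean.

\begin{cor}\label{c:conn}
Let $M$ be a closed $k$-connected $n$-manifold with $k>\log_2n+3$.

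If $M$ is stably parallelizable, then $\MinVol(M)=0$.

In general, $M\#\overline M$ has zero minimal volume, and so does the connected sum of $j_n$ copies of $M$, where $j_n\geq 1$ depends only on $n$.
\end{cor}

\begin{proof}
For the first statement take $Z$ to be a point and $M_0$ to be empty. The complex bordism ring vanishes in odd degrees, so Theorem~\ref{t:main} applies.

For the second we may assume that $k$ is the least integer greater than $\log_2n+3$. Let $Z$ be the $k$-connected cover of $BO$. Every $k$-connected manifold has a $k$-connected normal map to $Z$. The space $Z$ has finite type, and its rational homology lies in degrees divisible by four. Hence $\Omega_n(Z;\xi)$ is finite, and we let $j_n$ be its exponent. Both connected sums are then $k$-connected and bound over $Z$.
\end{proof}

The four-manifolds in~\cite{K} are parallelizable and have torsion-free homology. One smooth structure has a free circle action, while others have positive minimal volume. Such examples do not exist in our dimensions:

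\begin{cor}
Let $M_0$ be a closed connected $n$-manifold with torsion-free homology and a free circle action. If there is a homotopy equivalence $M\to M_0$ preserving the stable tangent bundles, then $\MinVol(M)=0$.
\end{cor}

\begin{proof}
Take $Z=M_0$ and $\xi=\nu_{M_0}$, and choose the bundle isomorphism so that the equivalence is a normal map of degree one. By Atiyah duality $\Omega_n(Z;\xi)$ is the zeroth stable cohomotopy group of $M_0$, in which the elements of degree zero have finite order. Thus $[M]-[M_0]$ is torsion. On the other hand $\Omega^U_n(Z;\xi)=MU^0(M_0)$ is torsion-free, by the Atiyah--Hirzebruch spectral sequence. So Theorem~\ref{t:main} applies.
\end{proof}

Two things separate Corollary~\ref{c:conn} from a full answer to the question in~\cite{PP,PP2}. One is the connectivity assumption, which comes from~(\ref{e:log}) and from the convergence of the tower. The other is the class of $M$ in a finite bordism group. We do not know whether either of them reflects an actual obstruction to collapsing.

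\bigskip

\begin{thebibliography}{10}

\bibitem{AK}
S.~T.~Ahearn and N.~J.~Kuhn, {\em Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr.~Geom.~Topol.~{\bf 2} (2002), 591--647.

\bibitem{A}
G.~Arone, {\em A generalization of Snaith-type filtration}, Trans.~Amer.~Math.~Soc.~{\bf 351} (1999), 1123--1150.

\bibitem{CG}
J.~Cheeger and M.~Gromov, {\em Collapsing Riemannian manifolds while keeping their curvature bounded.~I}, J.~Differential Geometry {\bf 23} (1986), 309--346.

\bibitem{CF}
P.~E.~Conner and E.~E.~Floyd, {\sl Differentiable Periodic Maps}, Springer Verlag 1964.

\bibitem{EM}
Y.~Eliashberg and N.~Mishachev, {\sl Introduction to the $h$-Principle}, Graduate Studies in Mathematics {\bf 48}, Amer.~Math.~Soc.~2002.

\bibitem{Go1}
T.~G.~Goodwillie, {\em Cyclic homology, derivations, and the free loopspace}, Topology {\bf 24} (1985), 187--215.

\bibitem{Go3}
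T.~G.~Goodwillie, {\em Calculus III: Taylor series}, Geometry \& Topology {\bf 7} (2003), 645--711.

\bibitem{gromov}
M.~Gromov, {\em Volume and bounded cohomology}, Publ.~Math.~I.H.E.S.~{\bf 56} (1982), 5--99.

\bibitem{GL}
M.~Gromov and H.~B.~Lawson, {\em The classification of simply connected manifolds of positive scalar curvature}, Ann.~of Math.~{\bf 111} (1980), 423--434.

\bibitem{K}
D.~Kotschick, {\em Entropies, volumes, and Einstein metrics}, in {\sl Global Differential Geometry}, Springer Proceedings in Mathematics {\bf 17} (2012), 39--54; arXiv:math/0410215.

\bibitem{Kr}
M.~Kreck, {\em Surgery and duality}, Ann.~of Math.~{\bf 149} (1999), 707--754.

\bibitem{PP}
G.~P.~Paternain and J.~Petean, {\em Minimal entropy and collapsing with curvature bounded from below}, Invent.~math.~{\bf 151} (2003), 415--450.

\bibitem{PP2}
G.~P.~Paternain and J.~Petean, {\em Collapsing manifolds obtained by Kummer-type constructions}, Trans.~Amer.~Math.~Soc.~{\bf 361} (2009), 4077--4090.

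\bibitem{P}
J.~Petean, {\em The Yamabe invariant of simply connected manifolds}, J.~reine angew.~Math.~{\bf 523} (2000), 225--231.

\bibitem{So}
T.~Soma, {\em The Gromov invariant of links}, Invent.~math.~{\bf 64} (1981), 445--454.

\bibitem{To}
R.~Torres, {\em Some examples of vanishing Yamabe invariant and minimal volume, and collapsing of inequivalent smoothings and PL-structures}, Preprint arXiv:1502.03731.

\bibitem{V}
I.~Vainsencher, {\em Complete collineations and blowing up determinantal ideals}, Math.~Ann.~{\bf 267} (1984), 417--432.

\bibitem{W}
C.~T.~C.~Wall, {\sl Surgery on Compact Manifolds}, second edition, Amer.~Math.~Soc.~1999.

\end{thebibliography}

\end{document}
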